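\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bs}{\backslash}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\LJ}{\mathrm{LJ}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{subsection}

\title[Unitary Ramanujan Complexes in Every Rank]{Unitary Ramanujan Complexes: a Sharp Criterion and Explicit Constructions in Every Rank}
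\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dalal, M\'inguez and Zou gave two sufficient conditions for a super-definite unitary group to produce Ramanujan complexes. They made the complexes explicit for one group in five variables, subject to a large precomputation. We strengthen both results.

First, for every definite unitary group of a division algebra, we determine exactly which levels at the ramified places of the algebra force the Ramanujan property. An anisotropic place is not needed.

Second, we make the construction explicit in every rank and over every $p$-adic field, for special linear groups and for special unitary groups that are not wildly ramified. One deterministic algorithm treats all these cases, with no assumption on the class number and no precomputed table. It passes from a vertex to a neighbor in time polynomial in the rank, $\log p$ and the logarithm of the level. For large levels it decides equality of vertices within the same bound.
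\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and Motivation}
A Ramanujan complex is a finite quotient of a Bruhat--Tits building whose non-trivial spectrum lies in the spectrum of the building. The notion extends that of a Ramanujan graph \cite{LPS88}. Examples of every dimension were first built over function fields \cite{Li04,LSV05a,LSV05b}. Their usefulness in computer science depends on being able to compute the neighbors of a vertex. Over $p$-adic fields, examples that are explicit in this sense were obtained from unitary groups in three variables \cite{EP22,EFMP23}.

Dalal, M\'inguez and Zou \cite{DMZ26} recently studied \emph{super-definite} unitary groups $G$ in $N$ variables. Such a group is compact at infinity and is the unit group of a division algebra at some finite place $v_a$. A finite place $v_0$ and a level $K^{\infty,v_0}$ define a quotient $X_G(K^{\infty,v_0})$ of the building of $G_{v_0}$. They prove two theorems.
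\begin{itemize}
\item The quotient is Ramanujan if $N$ is prime or if $G_{v_a}/K_{v_a}$ is abelian \cite[Theorem 3.3.1]{DMZ26}.
\item For a fixed prime $p\neq2,7$, quotients of level $n$ can be computed in time polynomial in $n$ \cite[Theorem 1.2.1]{DMZ26}. The building is that of $\GL_5(\Q_p)$ or of the unramified $U_5(\Q_p)$, depending on $p$ modulo $7$.
\end{itemize}
The second theorem uses a group of class number one, and by \cite{MSG12} no super-definite group in more variables has this property. It also requires a table of ``gates'' for each $p$. Whether that table can be computed in practice is left open there.

\subsection{Our Contribution}
We begin with the exact form of the first theorem. Let $E/F$ be a CM extension. Let $B$ be a central division algebra of degree $N\ge2$ over $E$ with a positive involution of the second kind, and let $G/F$ be its unitary group. At a finite place $v$ split in $E$ we have $G_v\cong\GL_{N/e_v}(D_v)$, where $D_v$ is a division algebra of degree $e_v$. The least common multiple of the $e_v$ is $N$. The super-definite case is the one in which some $e_v$ equals $N$.

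For $N=md$, say that a compact open subgroup $K_v\subset G_v$ \emph{admits} $m$ if it fixes a non-zero vector in the Jacquet--Langlands transfer of the Speh representation $u(\tau_v,d)$, for some irreducible tempered representation $\tau_v$ of $\GL_m(F_v)$; see \S\ref{ssec:JL}.

\begin{thm}\label{thm:criterion}
Let $S$ be a finite set of split places, and let $K_v\subset G_v$ be compact open for $v\in S$.
\begin{enumerate}
\item Suppose that no divisor $1<m<N$ of $N$ is admitted by all the $K_v$. Then $X_G(K^{\infty,v_0})$ is Ramanujan for every finite $v_0\notin S$ and every level $K^{\infty,v_0}\supseteq\prod_{v\in S}K_v$.
\item Suppose that some such divisor is admitted by all the $K_v$, and that $S$ contains every place with $e_v>1$. Then the $K_v$ can be completed to a level $K^\infty=\prod_vK_v$ such that $X_G(K^{\infty,v_0})$ is Ramanujan for only finitely many $v_0$.
\end{enumerate}
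\end{thm}

Lemma \ref{lem:admits} makes the condition concrete. It shows that (1) contains both cases of \cite[Theorem 3.3.1]{DMZ26}, and that all levels of $G$ give Ramanujan complexes if and only if $N$ is prime. It also shows that a maximal compact subgroup admits $m$ exactly when $e_v\mid m$ or $e_v\mid N/m$. Thus (1) applies when $N=12$ and two of the $e_v$ are $4$ and $6$, even if $G$ has no anisotropic finite place.

The proof uses the absence of endoscopy for these groups, which goes back to Kottwitz \cite{Kot92} and Clozel \cite{Clo93}. The dichotomy between prime and composite $N$ was found over function fields in \cite{LSV05a}.

\subsubsection{Explicitness}
Let $k/\Q_p$ be an extension of degree $h$. Let $H$ be either $\SL_N(k)$ with $N\geq2$, or the special unitary group of a Hermitian space of dimension $N\ge3$ over a quadratic extension $k'/k$. If $p=2$, we assume that $k'/k$ is unramified. These groups realize all six types listed in \cite{DMZ26}: $A_n$, ${}^2\!A'_n$, ${}^2\!A''_n$, $B$-$C_n$, ${}^2\!B$-$C_n$ and $C$-$BC_n$. The group is part of the input, encoded as in \S\ref{ssec:input} by a string of length $\Sigma$. For $k=\Q_p$ one can take $\Sigma=O(N+\log p)$.

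\begin{thm}\label{thm:explicit}
There is a deterministic algorithm which, given $H$, computes in time $\Sigma^{O(1)}$ a prime $\ell=N^{O(1)}$, an integer $n_1$, and data defining a complex $X_n$ for every $n>2p^2$ prime to $p\ell$. These have the following properties.
\begin{enumerate}
\item $X_n$ is a Ramanujan simplicial complex whose universal cover is the building of $H$. For a fixed input it has $\asymp n^{h(N^2-1)}$ vertices.
\item The vertices have names of length $2hN^2\log_2n+\Sigma^{O(1)}$. In time $(\Sigma+\log n)^{O(1)}$ one can name an initial vertex, and pass from a name of any vertex to a name of any prescribed neighbor.
\item If $n>n_1$, one can decide in time $(\Sigma+\log n)^{O(1)}$ whether two names denote the same vertex.
\item In time $2^{O(hN^2)}(\Sigma+\log n)^{O(1)}$, any name can be converted into a canonical name that depends only on the vertex.
\end{enumerate}
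The constants in all the $O$-symbols are absolute.
\end{thm}

A neighbor is prescribed by a subspace of a finite vector space that is computed from the name. For $k=\Q_p$ the largest vertex degree is $p^{\Theta(N^2)}$. So the canonical names of all neighbors of a vertex are obtained in time polynomial in that degree and in $\log n$, uniformly in $N$ and $p$.

We represent vertices by ideals of an order, as in Pizer's graphs \cite{Piz90} and in Kneser's neighbor method \cite{GV14}. Short vectors are used to compare quaternionic ideals in \cite{KV10}. Two observations make this approach work in every rank. In a division algebra every non-zero vector is a basis, so a single short vector gives a description of an ideal of bounded size. Moreover, a large level turns the comparison of two ideals into a decoding problem that lattice reduction solves. For the group of \cite{DMZ26}, the same idea identifies each gate as a shortest vector in a lattice of rank $50$ (Proposition \ref{prop:gates}).

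\subsubsection{Possible Extensions}
We do not know whether canonical names can be computed in time polynomial in $N$. The wildly ramified unitary groups and the non-split inner forms of $\SL_N$ are covered by Theorem \ref{thm:criterion}, but not by our algorithm. Our complexes are not claimed to be Cayley complexes, and we have not implemented the algorithm.

\subsubsection{Conditionality}
We use Mok's theorems for \emph{quasi-split} unitary groups \cite{Mok15}. The inputs that were outstanding there are supplied by the preprints \cite{AGIKMS24} and \cite{HD26}. In contrast with \cite{DMZ26}, we do not use the classification for inner forms \cite[Theorem 1.7.1]{KMSW14}, whose proof is partly deferred to sequels. The algorithmic assertions use no automorphic input.

\subsection{Notation}
We write $\A$ for the ad\`eles of $F$. A subscript indicates the components at a set of places, and a superscript the components away from it. For each split $v$ we fix a place $w$ of $E$ above it and identify $E_w=F_v$. The reduced building of a group $H$ is $\BB(H)$.

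\part{General Theory}

\section{Background Material}

\subsection{Ramanujan Complexes}\label{ssec:ram}
Let $\Gamma$ be a cocompact lattice in a reductive $p$-adic group $H$. As in \cite[\S2.2]{DMZ26}, the quotient $\Gamma\bs\BB(H)$ is \emph{Ramanujan} if every irreducible subrepresentation of $L^2(\Gamma\bs H)$ with an Iwahori-fixed vector is tempered or one-dimensional. We call $\Gamma$ \emph{strongly Ramanujan} if this holds for every irreducible subrepresentation. If each $\gamma\ne1$ moves each vertex a distance at least $3$, then the quotient is a simplicial complex covered by $\BB(H)$; see \cite{Fir16} or \cite[\S2.1]{DMZ26}.

For $G$ as in the introduction, put $\Gamma_{v_0}=G(F)\cap K^{\infty,v_0}$ and $X_G(K^{\infty,v_0})=\Gamma_{v_0}\bs\BB(G_{v_0})$. The space $\Gamma_{v_0}\bs G_{v_0}$ is an open and closed $G_{v_0}$-orbit in $G(F)\bs G(\A^\infty)/K^{\infty,v_0}$. Hence every irreducible subrepresentation of $L^2(\Gamma_{v_0}\bs G_{v_0})$ is the component $\pi_{v_0}$ of an automorphic representation $\pi$ with a $K^{\infty,v_0}$-fixed vector.

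\subsection{Transfer of Speh Representations}\label{ssec:JL}
Fix a split place $v$ and write $e=e_v$, $D=D_v$. For a tempered representation $\tau$ of $\GL_m(F_v)$, let $u(\tau,d)$ be the Langlands quotient of
\[
\tau|\cdot|^{(d-1)/2}\times\tau|\cdot|^{(d-3)/2}\times\dots\times\tau|\cdot|^{(1-d)/2}.
\]
We use the same notation on inner forms, with $|\cdot|$ the absolute value of the reduced norm. If $\tau=\delta_1\times\dots\times\delta_j$ with the $\delta_i$ square-integrable, then $u(\tau,d)=u(\delta_1,d)\times\dots\times u(\delta_j,d)$.

Let $\LJ$ be the Jacquet--Langlands map from the Grothendieck group of $\GL_N(F_v)$ to that of $\GL_{N/e}(D)$. It is compatible with twists and cuspidal supports. It commutes with induction from Levi subgroups whose block sizes are divisible by $e$, and it kills representations induced from the other Levi subgroups. By \cite[\S3]{Bad08}, it sends an irreducible unitary representation to zero or, up to a sign that we ignore, to an irreducible one.

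Let $\St_l(\rho)$ be the generalized Steinberg representation attached to a unitary supercuspidal representation $\rho$ of $\GL_c(F_v)$. For $N=cld$, \cite[Proposition 3.7]{Bad08} says that $\LJ(u(\St_l(\rho),d))$ is
\begin{enumerate}
\item[(a)] $u(\LJ(\St_l(\rho)),d)$ if $e\mid cl$;
\item[(b)] the Aubert dual of $u(\LJ(\St_d(\rho)),l)$ if $e\mid cd$;
\item[(c)] zero otherwise.
\end{enumerate}

\begin{lem}\label{lem:admits}
Let $N=md$ with $d>1$.
\begin{enumerate}
\item Let $e=N$ and let $\tau$ be tempered. Then $\LJ(u(\tau,d))\neq0$ if and only if $\tau$ is supercuspidal, and in that case it equals $\LJ(\St_d(\tau))$. In particular, if $G_v/K_v$ is abelian and $m>1$, then $K_v$ does not admit $m$.
\item $\GL_{N/e}(\OO_D)$ admits $m$ if and only if $e\mid m$ or $e\mid d$.
\item Every sufficiently small $K_v$ admits $m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Properly induced representations are killed, so we may assume $\tau=\St_l(\rho)$ with $cl=m<N$. By (c), non-vanishing requires $N\mid cd$, that is, $l=1$. The formula follows from (b), as Aubert duality is trivial on $D^\times$. Characters of $D^\times$ correspond to the case $m=1$.

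(2) If $e\mid d$, take $\tau$ unramified. The transfer is induced from unramified characters of $\GL_{d/e}(D)^m$, so it is spherical. If $e\mid m$, take for $\tau$ a product of copies of $\St_e(1)$. By (a), the transfer is a product of copies of the spherical representation $u(1_{D^\times},d)$.

Conversely, suppose that $\tau=\prod_i\St_{l_i}(\rho_i)$ gives a spherical transfer. Its cuspidal support consists of characters of $D^\times$, so every $\rho_i$ is a character. If $e\nmid d$, then (c) gives $e\mid l_i$ for all $i$. Hence $e\mid m$.

(3) By (b), the transfer is non-zero when $\tau$ is supercuspidal.
\end{proof}

\section{The Ramanujan Criterion}

\subsection{The Automorphic Spectrum}
Let $G^*$ be the quasi-split inner form of $G$. A \emph{simple parameter} is a symbol $\psi=\tau[d]$, where $N=md$ and $\tau$ is a conjugate self-dual cuspidal representation of $\GL_m(\A_E)$ of parity $(-1)^{N-d}$. General parameters are formal sums of symbols $\tau_i[d_i]$ of total dimension $N$.

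Mok attaches to each localization $\psi_v$ a non-zero stable distribution on $G^*_v$. It is characterized by transferring to the twisted character of the corresponding representation of $\GL_N(E\otimes F_v)$ \cite[Theorem 3.2.1]{Mok15}. For a test function $f_v$ on $G_v$, let $f_v(\psi_v)$ be the value of this distribution on a transfer of $f_v$. At almost all places it takes the value $1$ on the unit of the spherical Hecke algebra. We use the following properties, for $\psi=\tau[d]$.
\begin{enumerate}
\item[(L1)] If $v$ is split, $f_v(\psi_v)$ is a non-zero multiple of the character of $\LJ(u(\tau_w,d))$.
\item[(L2)] If $v$ is finite and $\psi_v$ is tempered, $f_v(\psi_v)$ is a finite linear combination of tempered characters. On $G^*_v$ it is the sum over the $L$-packet. For inner forms, use \cite[\S6]{Art96} and the compatibility of transfer with parabolic induction.
\item[(L3)] If $v$ is real, $f_v(\psi_v)$ is an eigendistribution with the infinitesimal character of $\psi_v$. Indeed, transfer commutes with the center of the enveloping algebra.
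\end{enumerate}

\begin{prop}\label{prop:trace}
There is a decomposition $L^2(G(F)\bs G(\A))=\widehat\bigoplus_\psi L^2_\psi$ over the simple parameters, according to Hecke eigenvalues at almost all places, and
\begin{equation}\label{eq:trace}
\operatorname{tr}(f\mid L^2_\psi)=c_\psi\prod_vf_v(\psi_v),\qquad c_\psi\neq0.
\end{equation}
If $\pi\subset L^2_\psi$ is irreducible, then the character of $\pi_v$ occurs in $f_v\mapsto f_v(\psi_v)$ for every $v$.
\end{prop}

\begin{proof}
Since $G$ is anisotropic, the discrete part of its trace formula is the trace on $L^2$. We apply Arthur's stabilization \cite{Art03}, separated according to parameters as in \cite[\S3.3]{KMSW14}. This separation uses only the quasi-split theory.

Let $0<a<N$. There is a split place $v$ with $e_v\nmid a$. The irreducible factors of the characteristic polynomial of a regular semisimple element of $G_v$ have degrees divisible by $e_v$. So no such element matches an element of $\GL_a(F_v)\times\GL_{N-a}(F_v)$. Consequently the transfer of $f$ to the endoscopic group $U(a)\times U(N-a)$ is zero, and only $G^*$ contributes.

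By the stable multiplicity formula \cite[Theorem 5.1.2]{Mok15}, only parameters of $G^*$ contribute, and each contributes a constant $c_\psi$ times $\prod_vf_v(\psi_v)$. The constant is non-zero when $\psi$ is simple. If $\psi$ is not simple, it has a summand of some dimension $0<a<N$. At a place with $e_v\nmid a$, the representation attached to $\psi_v$ is then killed by $\LJ$, so the contribution vanishes. This proves \eqref{eq:trace}.

For the last assertion, take $f^v$ to be an idempotent that is non-zero on $\pi^v$. As a function of $f_v$, the left side of \eqref{eq:trace} is the character of an admissible unitary representation containing $\pi_v$. Now use the linear independence of characters.
\end{proof}

Given $N=md$, fix a unitary Hecke character $\mu$ of $E$ whose restriction to $\A^\times$ is $\omega_{E/F}^{(m-1)(d-1)}$, where $\omega_{E/F}$ is the quadratic character. Above each real place $v$ it has the form $(z/\bar z)^{b_v}$ with $b_v\in\frac{(m-1)(d-1)}2+\Z$. Note that
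\begin{equation}\label{eq:parity}
N-d=(m-1)+(m-1)(d-1).
\end{equation}

\begin{lem}\label{lem:tempered}
Let $\pi\subset L^2_{\tau[d]}$ be irreducible. Then $\tau$ is tempered at all finite places. If $d=1$, so is $\pi$. If $d=N$, then $\pi$ is one-dimensional.
\end{lem}

\begin{proof}
Let $(a_i)$ be the infinitesimal character of $\tau$ at a complex embedding. By (L3), the numbers $a_i+\frac{d+1}2-j$, for $1\le j\le d$, form the infinitesimal character of a finite-dimensional representation of $U(N)$. Thus the $a_i$ are distinct and lie in $\frac{N-d}2+\Z$. By \eqref{eq:parity}, the cuspidal representation $\tau\otimes\mu^{-1}$ is regular algebraic and conjugate self-dual. Such representations are tempered at all finite places \cite[Theorem 1.2]{Car12}. The case $d=1$ now follows from (L2).

If $d=N$, choose $v$ with $G_v=\GL_N(F_v)$. By (L1), $\pi_v$ is a character. Strong approximation then shows that $G^{\rm der}(\A)$ acts trivially on $\pi$.
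\end{proof}

\subsection{Sufficiency}\label{ssec:suff}
\begin{proof}[Proof of Theorem \ref{thm:criterion}(1)]
Let $\pi\subset L^2_{\tau[d]}$ have a $K^{\infty,v_0}$-fixed vector, and put $m=N/d$. For $v\in S$, (L1) gives $\pi_v=\LJ(u(\tau_w,d))$, and $\tau_w$ is tempered. So every $K_v$ admits $m$, and therefore $m=1$ or $m=N$. By Lemma \ref{lem:tempered} and \S\ref{ssec:ram}, the lattice $\Gamma_{v_0}$ is strongly Ramanujan.
\end{proof}

\subsection{Necessity}
\begin{proof}[Proof of Theorem \ref{thm:criterion}(2)]
Let $N=md$ with $m,d>1$. For $v\in S$, let $\tau_v^0$ be a tempered representation showing that $K_v$ admits $m$. Let $T$ be the finite set of non-split finite places at which $G$ is not quasi-split.

\smallskip\noindent\underline{Step 1: a global parameter.}
Choose a split place $v_1\notin S$. Let $G'$ be the definite unitary group of a division algebra of degree $m$ over $E$ with invariants $\pm1/m$ above $v_1$ and $0$ elsewhere. After modifying its involution by weak approximation, we may assume that $G'$ is quasi-split at $T$. For $v$ in $S'=S\cup T\cup\{v_1\}\cup\infty$, define a non-empty open subset $\Omega_v$ of the tempered dual of $G'_v$ as follows.
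\begin{itemize}
\item For $v\in S$, take the connected component of $\tau_v^0\otimes\mu_w^{-1}$.
\item For $v_1$, take the transfers of the unitary supercuspidal representations of $\GL_m(F_{v_1})$.
\item For $v\in T$, take one discrete series representation whose parameter is a sum of $m$ distinct conjugate self-dual characters of parity $(-1)^{m-1}$.
\item For $v$ real, take the representation with infinitesimal character $\bigl(d(\frac{m+1}2-i)-b_v\bigr)_{1\le i\le m}$.
\end{itemize}

We use the usual limit argument \cite{DW78}. As the level away from $S'$ shrinks, the corresponding lattices in $G'_{S'}$ eventually meet any given compact set in at most the identity. Hence the regular representation of $G'_{S'}$ is weakly contained in $L^2(G'(F)\bs G'(\A))$. Choose open subsets of the unitary duals that meet the tempered duals in the $\Omega_v$. Some automorphic representation $\sigma$ of $G'$ has its components in these open sets.

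Let $\tau'[d']$ be the parameter of $\sigma$. The condition at $v_1$ and Lemma \ref{lem:admits}(1) force $d'=1$. So $\sigma$ is tempered everywhere, and $\sigma_v\in\Omega_v$ for all $v\in S'$. By Proposition \ref{prop:trace}, the parameter of $\sigma_v$ is that of $\tau'$ at each $v\in S\cup T$. Put $\tau=\tau'\otimes\mu$. By \eqref{eq:parity}, $\psi=\tau[d]$ is a simple parameter for $G$. Its infinitesimal character is that of the trivial representation.

\smallskip\noindent\underline{Step 2: the local distributions are non-zero.}
There is nothing to check where $G_v$ is quasi-split and $v\notin S$.

Let $v\in S$. Then $\tau_w$ is obtained from $\tau^0_v$ by twisting its square-integrable factors by unramified characters. Such twists do not change the dimension of the $K_v$-invariants of an induced representation. So $f_v(\psi_v)\ne0$ for $f_v=1_{K_v}$.

Let $v\in T$. Exchanging the two copies of $\SL_2$ in $\psi_v$ gives a discrete tempered parameter. The two stable characters correspond under Aubert duality, up to sign \cite[\S8.2]{Mok15}, \cite{AGIKMS24}. They therefore agree up to sign on the regular elliptic set. There the stable discrete series character is non-zero, by the orthogonality relations. Every elliptic stable class comes from $G_v$, so $f_v(\psi_v)$ is not identically zero.

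Let $v$ be real. By \cite{AMR18}, the stable character of $\psi_v$ is the one constructed by Adams and Johnson. Modulo properly induced characters, it equals the stable discrete series character with the same infinitesimal character, up to sign \cite{AJ87}. Its transfer to the compact group $G_v$ is thus a non-zero multiple of the trivial character.

\smallskip\noindent\underline{Step 3: the complexes.}
By \eqref{eq:trace}, there is $\pi\subset L^2_\psi$ with $\pi_\infty$ trivial, containing a non-zero smooth function $\varphi$ fixed by $K_S=\prod_{v\in S}K_v$. Weak approximation gives $G(\A)=G(F)G_\infty K_SG(\A^{\infty,S})$. After translating by $G(\A^{\infty,S})$, we may therefore assume $\varphi(1)\neq0$. Complete $K_S$ to a level $K^\infty=\prod_vK_v$ fixing $\varphi$.

For $v_0\notin S$, the restriction of $\varphi$ to $G_{v_0}$ generates a non-zero $\pi_{v_0}$-isotypic subspace of $L^2(\Gamma_{v_0}\bs G_{v_0})$. For almost all $v_0$, the representation $\pi_{v_0}$ is spherical, with base change $u(\tau_w,d)$ at $w\mid v_0$. It is not tempered because $d>1$, and it is not one-dimensional because $m>1$.
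\end{proof}

\part{Explicit Complexes in Every Rank}

\section{Constructing the Lattices}

Until \S\ref{sec:names}, ``polynomial'' means $\Sigma^{O(1)}$.

\subsection{The Input}\label{ssec:input}
The input consists of $p$ and the following data.
\begin{itemize}
\item A monic $f\in\Z[t]$ of degree $h$ with $\OO_k=\Z_p[t]/(f)$.
\item Elements $\alpha,\beta\in\Z[t]$ such that $\OO=\OO_k[s]/(s^2-\alpha s+\beta)$ is the maximal order of $k'$.
\item The $N$ diagonal entries, in $\Z[t]$, of a non-degenerate diagonal Hermitian form on $V=k'^N$.
\end{itemize}
Then $H=\SU(V)$. The group $\SL_N(k)$ is the \emph{split case} $k'=k\times k$, for which we take $(\alpha,\beta)=(1,0)$. All coefficients are listed in binary, and $\Sigma$ is the total length.

By Hensel's lemma we can compute a polynomially bounded integer $c$ with two properties. Changing $f,\alpha,\beta$ and the Gram matrix modulo $p^c$ does not change $(\OO_k,\OO,V)$ up to isomorphism. Also, every element of $1+p^c\OO$ has an $N$-th root computable by Newton's method. It suffices to take $c$ larger than a fixed multiple of the valuations of $2N$, of the two discriminants and of the Gram determinant.

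\subsection{The Division Algebra}
The cyclic presentation below is modeled on \cite[\S5]{DMZ26}. We need the order to be maximal only at $p$ and $\ell$, so no large integer has to be factored.

\begin{prop}\label{prop:global}
In deterministic polynomial time one can construct a prime $\ell=N^{O(1)}$ different from $p$, a CM extension $E/F$, a central division algebra $B/E$ of degree $N$ with a positive involution $\iota$ of the second kind, an $\iota$-stable order $\Lambda\subset B$, and a positive definite $b=\iota(b)\in\Lambda$, such that:
\begin{enumerate}
\item $F$ has one place above $\ell$, and it splits in $E$. The order $\Lambda_\ell$ is the product of the maximal orders of two division algebras.
\item $F_p=k$ and $E_p=k'$. There is a self-dual Hermitian $\OO$-lattice $(W_0,\langle\, ,\rangle)$ with $\Lambda_p=\End_\OO(W_0)$, and $\iota$ is the adjoint. This identification can be computed modulo $p^j$ in time $(\Sigma+j)^{O(1)}$.
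\item The space $W=W_0[1/p]$ with the form $\langle y,bz\rangle$ is isometric to $V$.
\end{enumerate}
\end{prop}

\begin{proof}
\underline{The fields.}
By Linnik's theorem, trial division finds primes $r,\ell\neq p$ of size $N^{O(1)}$ such that $r\equiv1\pmod{2N}$ and $\ell$ is a primitive root modulo $r$. Let $M\subset\Q(\zeta_r)$ be the subfield of degree $N$, and let $\sigma$ generate its Galois group. The field $M$ is totally real, unramified at $p$ and inert at $\ell$. The Gaussian periods form a basis of $\OO_M$.

Put $Q=p^c\ell^2$ and $Y=hQ(2h+2)^h$. Change $f$ modulo $p^c$ so that $f\equiv t^h-\ell\pmod{\ell^2}$ and its coefficients are within $Q$ of those of $\prod_{j=1}^h(t-jY)$. At the points $t=(j+\frac12)Y$, $0\le j\le h$, this product has absolute value at least $(Y/2)^h$. The error is at most $hQ((h+1)Y)^{h-1}$, which is smaller. So $f$ changes sign $h$ times. As $f$ is Eisenstein at $\ell$, the algebra $F=\Q[t]/(f)$ is a totally real field, totally ramified at $\ell$ with uniformizer $t$.

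Change $\alpha,\beta$ modulo $p^c$ so that $\alpha\equiv1$ and $\beta\equiv t\pmod{\ell^2}$. Then add a multiple of $Q$ to $\beta$ to make $4\beta-\alpha^2$ totally positive. The ring $R=\Z[t,s]/(f,\,s^2-\alpha s+\beta)$ is an order in a CM field $E$, with $R_p=\OO$ and $R_\ell=\OO_{F_\ell}\times\OO_{F_\ell}$. The element $s$ is a uniformizer at one place $w\mid\ell$ and a unit at $\bar w$. Choose $\lambda\in R$ with $\lambda\equiv s\pmod{\ell^2}$ and $\lambda\equiv1\pmod{p^c}$.

\smallskip\noindent\underline{The algebra and the order.}
Define
\[
B=\bigoplus_{j=0}^{N-1}(E\otimes_\Q M)u^j,\qquad u^N=\lambda/\bar\lambda,\qquad uyu^{-1}=\sigma(y).
\]
Let $\iota$ be complex conjugation on $E\otimes M$, and set $\iota(u)=u^{-1}$. This defines an involution of the second kind. It is positive, since $\Trd(\iota(x)x)=\sum_j\Tr_{E\otimes M/E}(\bar y_jy_j)$ for $x=\sum_ju^jy_j$.

Put $A=R\otimes\OO_M$, $u_+=\bar\lambda u$, $u_-=\lambda u^{-1}$, and
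\[
\Lambda=\sum_{j=0}^{N-1}\bigl(Au_+^j+Au_-^j\bigr).
\]
The elements $u_\pm$ normalize $A$, and $u_+^N$, $u_-^N$ and $u_+u_-=u_-u_+$ lie in $R$. So $\Lambda$ is an order. It is $\iota$-stable because $\iota(u_+)=u_-$.

At $w$ and $\bar w$, the extension $E\otimes M$ is unramified of degree $N$ and $\lambda/\bar\lambda$ has valuation $\pm1$. Thus $B_w$ and $B_{\bar w}$ are division algebras, and so is $B$. They have uniformizers $u_+$ and $u_-$ respectively, which proves (1).

At $p$, let $W_0=A_p=\OO\otimes\OO_M$ with $\langle y,z\rangle=\Tr_{A_p/\OO}(\bar yz)$. Compute $\kappa\in\OO^\times$ with $\kappa^N=\lambda$. Let $A_p$ act on $W_0$ by multiplication and let $u$ act by $(\kappa/\bar\kappa)\sigma$. Since $A_p/\OO$ is \'etale and Galois, $W_0$ is self-dual and this action identifies $\Lambda_p$ with $\End_\OO(W_0)$. The adjoints of $y$ and $u$ are $\bar y$ and $u^{-1}$. This proves (2).

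\smallskip\noindent\underline{The form.}
There is an $\iota$-fixed $b_0\in\Lambda_p$ such that $\langle y,b_0z\rangle$ has the given Gram matrix in the basis of periods. Approximate it modulo $p^c$ by an $\iota$-fixed $b\in\Lambda$, and add a multiple of $p^c$ to make $b$ positive definite. This gives (3). Every integer used above can be taken of polynomial bit length.
\end{proof}

\subsection{The Complexes}\label{ssec:complexes}
Let $G$ be the unitary group of the positive involution $x\mapsto b^{-1}\iota(x)b$. For $n$ prime to $p\ell$, define
\[
\Gamma(n)=\{\gamma\in1+n\Lambda[1/p]:\ \iota(\gamma)b\gamma=b,\ \Nrd\gamma=1\},\qquad X_n=\Gamma(n)\bs\BB(H).
\]
Since $G^{\rm der}$ is definite, $\Gamma(n)$ is a cocompact lattice in $H$.

\begin{prop}\label{prop:ramanujan}
The lattice $\Gamma(n)$ is strongly Ramanujan. For a fixed input, $[\Gamma(1):\Gamma(n)]\asymp n^{h(N^2-1)}$.
\end{prop}

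\begin{proof}
Let $K^{\infty,p}$ consist of the elements of $G(\A^{\infty,p})$ that lie in $\Lambda_q^\times$ and are $1$ modulo $n\Lambda_q$ for all primes $q\ne p$. Its component above $\ell$ is the unit group of the maximal order of $B_w$. By Lemma \ref{lem:admits}(1) and \S\ref{ssec:suff}, the lattice $\Gamma_p=G(F)\cap K^{\infty,p}$ is strongly Ramanujan in $G_p$.

We have $\Gamma(n)=\Gamma_p\cap H$, so $\Gamma(n)\bs H$ is a compact subset of $\Gamma_p\bs G_p$. Restriction of locally constant functions is therefore surjective, and it is $H$-equivariant. So each irreducible subrepresentation of $L^2(\Gamma(n)\bs H)$ occurs in the restriction of a tempered or one-dimensional representation of $G_p$. It is then tempered or trivial.

By strong approximation, the index is the product of the local indices at the prime powers $q^j\,\|\,n$. Each is $\asymp q^{jh(N^2-1)}$. Outside finitely many $q$, it equals $q^{jh(N^2-1)}(1+O_{N,h}(q^{-2}))$.
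\end{proof}

\section{Computing with Vertices}\label{sec:names}

From now on $n>2p^2$, and ``polynomial time'' means $(\Sigma+\log n)^{O(1)}$. Put $\Delta=\dim_\Q B=2hN^2$. We use three deterministic algorithms for a Euclidean lattice of rank $\Delta$ given by an integral Gram matrix.
\begin{itemize}
\item The LLL algorithm finds a non-zero vector of length at most $2^{\Delta/4}\covol^{1/\Delta}$ \cite{LLL82}.
\item Babai's algorithm finds, in a given rational coset of the lattice, a vector at most $2^{\Delta/2}$ times as long as the shortest one \cite{Bab86}.
\item The algorithm of Micciancio and Voulgaris lists the Voronoi-relevant vectors, and hence all shortest non-zero vectors \cite{MV13}.
\end{itemize}
The first two run in time polynomial in the size of their input. The third needs an additional factor $2^{O(\Delta)}$.

\subsection{The Building}\label{ssec:building}
We recall the lattice model of $\BB(H)$; see \cite{AN02} and \cite[\S\S15.1--15.2]{KP23}. The building is a flag complex, so it is enough to describe its vertices and edges. Let $L^\vee$ denote the dual of an $\OO$-lattice $L\subset W$ for the form $\langle y,bz\rangle$.

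\subsubsection{Split case}
A self-dual lattice $L=L_1\oplus L_2$ is determined by the $\OO_k$-lattice $L_1$. Let $i(L)$ be the relative length of the first component of $W_0$ over $L_1$. The vertices are the self-dual $L$ with $0\le i(L)<N$. Let $\varpi$ be a uniformizer of $k$. The neighbors of $L$ are given by the lattices $\varpi L_1\subsetneq L_1'\subsetneq L_1$, rescaled by $\varpi^{-1}$ when $i(L)+\operatorname{length}(L_1/L_1')\geq N$.

\subsubsection{Non-split case}
Let $\varpi$ be a uniformizer of $k'$, and put $i(L)=0$ for all $L$. A \emph{vertex lattice} is one with $\varpi L^\vee\subseteq L\subseteq L^\vee$, and its type is $\dim L^\vee/L$. The vertex lattices containing $L$ correspond to the totally isotropic subspaces of $L^\vee/L$. Those contained in $L$ correspond to the totally isotropic subspaces of $L/\varpi L^\vee$.

The vertices of the building are the vertex lattices, and adjacency is inclusion, with one exception. Suppose that $k'/k$ is ramified and $V$ is hyperbolic. Then the lattices of type $N-2$ are not vertices. Each contains exactly two lattices of type $N$, and these two are adjacent. They correspond to the isotropic lines of a hyperbolic plane, so either is found from the other by linear algebra.

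In every case a neighbor of $L$ is specified by a subspace over the residue field. We will use two further facts.
\begin{enumerate}
\item[(B1)] If $L$ and $L'$ are adjacent, then $pL\subseteq L'\subseteq p^{-1}L$.
\item[(B2)] If $g\in G_p$ maps $L$ to $L'$ and $i(L)=i(L')$, then $\det g\in\OO^\times$.
\end{enumerate}

\subsection{Ideals}
For a vertex $L$, let $\fa(L)\subset B$ be the right $\Lambda$-lattice with
\[
\fa(L)_p=\Hom_\OO(W_0,L),\qquad \fa(L)_q=\Lambda_q\quad(q\neq p).
\]
Let $\epsilon(L)$ be the class of $1$ in $\fa(L)/n\fa(L)=\Lambda/n\Lambda$. Write $\Tr=\Tr_{E/\Q}\circ\Trd$, and give $B$ the Euclidean norm $\|x\|^2=\Tr(\iota(x)bx)$. Left multiplication by $G(F)$ preserves this norm.

Since $L\subseteq L^\vee$, and $W_0$ is self-dual for $\langle\,,\rangle$, we have
\begin{equation}\label{eq:integral}
\iota(x)by\in\Lambda\qquad\text{for }x,y\in\fa(L).
\end{equation}
So $\fa(L)$ is an integral Euclidean lattice. Also $[W_0:L]^2[W_0^\vee:W_0]=[L^\vee:L]\le p^{2hN}$, where the brackets denote generalized indices. It follows that
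\[
1\le\covol\fa(L)=[W_0:L]^N\covol\Lambda\le p^{\Delta/2}\covol\Lambda.
\]
Put $C=2^\Delta p\,(\covol\Lambda)^2$, an integer of bit length $\Sigma^{O(1)}$. Call $x\in\fa(L)$ \emph{short} if $0<\|x\|\le C$. The LLL algorithm always returns a short vector.

\begin{lem}\label{lem:simplicial}
Every $\gamma\ne1$ in $\Gamma(n)$ moves every vertex a distance at least $3$.
\end{lem}

\begin{proof}
Suppose that $\gamma L$ is within distance $2$ of $L$. By (B1), the element $y=p^2(\gamma-1)/n$ satisfies $y\,\fa(L)\subseteq\fa(L)$. Let $x$ be a shortest non-zero vector of $\fa(L)$. Then $\|yx\|\le2p^2\|x\|/n<\|x\|$, so $yx=0$. As $B$ is a division algebra, $\gamma=1$.
\end{proof}

\subsection{Names}

\begin{dfn}
Let $L$ be a vertex and let $x\in\fa(L)$ be short. The tuple
\[
\nu(L,x)=(i,I,a,e)=\bigl(i(L),\ x^{-1}\fa(L),\ \iota(x)bx,\ x^{-1}\epsilon(L)\bigr)
\]
is called a \emph{name} of the vertex $\Gamma(n)L$ of $X_n$. The lattice $I$ is recorded by its Hermite normal form in a fixed basis of $\Lambda$. The class $e\in I/nI$ is recorded by its coordinates in the resulting basis of $I$.
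\end{dfn}

For $\gamma\in\Gamma(n)$ we have $\nu(\gamma L,\gamma x)=\nu(L,x)$. We give $I$ the norm $\|y\|_a^2=\Tr(\iota(y)ay)$, so that $y\mapsto xy$ is an isometry from $I$ onto $\fa(L)$.

\begin{lem}\label{lem:length}
Every name has length at most $\Delta\log_2n+\Sigma^{O(1)}$.
\end{lem}

\begin{proof}
By \eqref{eq:integral}, $a\in\Lambda$. It is positive definite with $\Tr a\le C^2$, so $\Tr(\iota(a)a)\le C^4$. Hence its coordinates have bit length $\Sigma^{O(1)}$. The same then holds for the Gram determinant of $\Lambda$ for $\|\cdot\|_a$. This determinant bounds $[I:\Lambda]^2$, since $I$ is integral and contains $\Lambda$. So the Hermite normal form of $I$ has length $\Sigma^{O(1)}$. Finally, $e$ consists of $\Delta$ residues modulo $n$.
\end{proof}

\begin{lem}\label{lem:same}
Two names $(i,I,a,e)$ and $(i',I',a',e')$ denote the same vertex of $X_n$ if and only if $i=i'$ and there is $z\in B^\times$ with
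\begin{equation}\label{eq:z}
zI=I',\qquad\iota(z)a'z=a,\qquad ze=e'.
\end{equation}
In particular, a name determines its vertex.
\end{lem}

\begin{proof}
Write the names as $\nu(L,x)$ and $\nu(L',x')$, and put $\gamma=x'zx^{-1}$. Then \eqref{eq:z} says that
\[
\gamma\,\fa(L)=\fa(L'),\qquad\iota(\gamma)b\gamma=b,\qquad\gamma\,\epsilon(L)=\epsilon(L').
\]
If $\gamma\in\Gamma(n)$ and $\gamma L=L'$, then these equations hold and $i=i'$.

Conversely, assume the equations and $i=i'$. At $q\ne p$ we get $\gamma\in\Lambda_q^\times$ and $\gamma\equiv1\pmod{n\Lambda_q}$. At $p$ we get $\gamma L=L'$. By (B2), $\zeta=\Nrd\gamma$ is a unit at every finite place. Since $\zeta\bar\zeta=1$, Kronecker's theorem shows that $\zeta$ is a root of unity. It is congruent to $1$ modulo $n\ge3$, so $\zeta=1$. Thus $\gamma\in\Gamma(n)$.
\end{proof}

\subsection{Moving to a Neighbor}

\begin{prop}\label{prop:move}
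In polynomial time one can compute a name of an initial vertex, and pass from any name to a name of any prescribed neighbor.
\end{prop}

\begin{proof}
We are given $(i,I,a,e)=\nu(L,x)$, but neither $L$ nor $x$. The map $x$ is an isometry from $(W,\langle\cdot,a\,\cdot\rangle)$ to $(W,\langle\cdot,b\,\cdot\rangle)$, and it carries the known lattice $I_pW_0$ to $L$. Applying \S\ref{ssec:building} to this lattice and to the stored value of $i$, we can compute the residual spaces that parametrize the neighbors $L'$ of $L$. From a subspace we then compute $x^{-1}L'$ and $i'=i(L')$.

Next compute $I'=x^{-1}\fa(L')$. It equals $\Hom_\OO(W_0,x^{-1}L')$ at $p$ and agrees with $I$ elsewhere. By (B1) it lies between $pI$ and $p^{-1}I$. By Lemma \ref{lem:length}, these steps are linear algebra modulo $p^j$ with $j=\Sigma^{O(1)}$. Let $e'$ be the image of $e$ under $I/nI=I'/nI'$.

Use LLL to find $y\in I'$ with $0<\|y\|_a\le C$, and output
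\begin{equation}\label{eq:update}
\bigl(i',\ y^{-1}I',\ \iota(y)ay,\ y^{-1}e'\bigr).
\end{equation}
This is the name $\nu(L',xy)$. It again obeys Lemma \ref{lem:length}, so names do not grow along a walk.

It remains to find an initial vertex $L$. In the split case take for $L_1$ the first component of $W_0$. In the non-split case, rescale an orthogonal basis so that it spans a vertex lattice. When $k'/k$ is ramified this lattice has type $0\neq N-2$, so it is a vertex. Now compute $\fa(L)$ and apply LLL.
\end{proof}

\subsection{Comparing Names}

\begin{prop}\label{prop:equal}
If $n>n_1:=2^\Delta C$, one can decide in polynomial time whether two names denote the same vertex.
\end{prop}

\begin{proof}
By Lemma \ref{lem:same}, we must decide whether \eqref{eq:z} has a solution. The class $e$ generates the right $\Lambda$-module $I/nI$, and $1\in I$. Integer linear algebra therefore gives $\xi\in\Lambda$ with $e\xi=1$ in $I/nI$. Any solution $z=z\cdot1$ satisfies
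\[
z\in I',\qquad z\equiv e'\xi\pmod{nI'},\qquad\|z\|_{a'}^2=\Tr a\le C^2.
\]
Apply Babai's algorithm to the coset $e'\xi+nI'$, and let $z'$ be the result. If a solution $z$ exists, then $z-z'$ lies in $nI'$ and has length at most $(1+2^{\Delta/2})C<n$. Non-zero vectors of $nI'$ have length at least $n$, because $I'$ is integral. Hence $z=z'$. So it suffices to test whether $z'$ satisfies \eqref{eq:z}.
\end{proof}

\begin{prop}\label{prop:canonical}
Each vertex of $X_n$ has a canonical name, computable from any of its names in time $2^{O(\Delta)}(\Sigma+\log n)^{O(1)}$.
\end{prop}

\begin{proof}
Consider the names $\nu(L,x)$ with $x$ a shortest non-zero vector of $\fa(L)$. As $\Gamma(n)$ acts by isometries, this finite set depends only on the orbit $\Gamma(n)L$. Define the canonical name to be its lexicographically first element. Given any name $(i,I,a,e)$ of the vertex, the set consists of the tuples $(i,y^{-1}I,\iota(y)ay,y^{-1}e)$ with $y$ a shortest non-zero vector of $I$. These vectors are listed by \cite{MV13}.
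\end{proof}

\subsection{Finding Gates}
We return briefly to the group of \cite[Part 2]{DMZ26}. There $N=5$, $E=\Q(\sqrt{-7})$, $b=1$, and $\Lambda$ is the $\iota$-stable maximal order called $\Lambda_D^{\max}$. A gate is represented by an element $\gamma\in G(\Q)\cap\Lambda[1/p]$ that carries $W_0$ to a prescribed nearby self-dual lattice $L$. The lattice $\fa(L)$ has rank $50$ and is computed from $L$ by linear algebra.

\begin{prop}\label{prop:gates}
The shortest non-zero vectors of $\fa(L)$ are exactly $\pm\gamma$.
\end{prop}

\begin{proof}
We have $\fa(L)=\gamma\Lambda$, and multiplication by $\gamma$ is an isometry. For non-zero $y\in\Lambda$, the five eigenvalues of $\iota(y)y$ are positive and their product is an integer. Their sum is therefore at least $5$, with equality exactly when $\iota(y)y=1$. By \cite[\S7]{DMZ26}, the unitary group of $\Lambda\otimes\widehat\Z$ has a subgroup of index two that meets $G(\Q)$ trivially. So the only such $y$ are $\pm1$.
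\end{proof}

Each gate can thus be found by one shortest vector computation in dimension $50$. This avoids the search proposed in \cite[\S9.4]{DMZ26}, which is estimated there to involve about $10^{14}$ candidates for $p=11$.

\section{Algorithm Summary}

\subsection{Algorithm}
Given $H$ and $n$, proceed as follows.
\begin{enumerate}
\item Construct $\ell$, $\Lambda$, $\iota$ and $b$ by Proposition \ref{prop:global}, and compute $C$ and $n_1$.
\item Name an initial vertex, and move to neighbors by \eqref{eq:update}.
\item Compare names by Proposition \ref{prop:equal}, or make them canonical by Proposition \ref{prop:canonical}.
\item Read off the simplices through a named vertex from the adjacency rules of \S\ref{ssec:building}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
The initial computation is Proposition \ref{prop:global}. Part (1) follows from Proposition \ref{prop:ramanujan} and Lemma \ref{lem:simplicial}. Part (2) follows from Lemmas \ref{lem:length} and \ref{lem:same} and Proposition \ref{prop:move}. Parts (3) and (4) are Propositions \ref{prop:equal} and \ref{prop:canonical}.
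\end{proof}

A vertex lies in $p^{O(hN^2)}$ simplices, which can be listed by running through subspaces. A breadth-first search with canonical names therefore writes down all of $X_n$ in time $p^{O(hN^2)}(\Sigma+\log n)^{O(1)}$ per vertex.

\end{document}
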